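# Sharp kernel regularity for existence and uniqueness in nonlocal conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo, Crippa and Spinolo proved local existence in $L^q$ for $\partial_tu+\operatorname{div}[uV(t,x,\eta*u)]=0$ with $BV$ or $W^{1,p}$ kernels, where $1/p+1/q=1$. They proved uniqueness under an additional decay assumption. We prove uniqueness with no decay assumption, and for every kernel whose $L^p$ modulus of continuity satisfies Osgood's condition. For every non-Osgood modulus we construct a continuum of smooth, compactly supported solutions with the same datum. Finally, in dimension $d\ge2$ we show that a kernel in $L^p$ gives a well-posed problem for all Lipschitz $V$ if and only if it belongs to $W^{1,p}$ (to $BV$ when $p=1$).

## 1. Introduction

Fix $1\le p<\infty$ and let $q\in(1,\infty]$ be the conjugate exponent. We study
$$
\partial_tu+\operatorname{div}\big[u\,V(t,x,\eta*u)\big]=0,\qquad u(0)=u_0\in L^q(\mathbb R^d), \tag{1}
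$$
where $\eta\in L^p(\mathbb R^d;\mathbb R^N)$ and $V:[0,\infty)\times\mathbb R^d\times\mathbb R^N\to\mathbb R^d$ is Lipschitz, with constant $L$. A *solution on $[0,T]$* is a distributional solution in $L^\infty(0,T;L^q)$. It may change sign.

Write $\mathcal W^1=BV$ and $\mathcal W^p=W^{1,p}$ for $p>1$, and set
$$
\omega_\eta(r)=\sup_{|h|\le r}\|\eta(\cdot+h)-\eta\|_p .
$$
Recall that $\eta\in\mathcal W^p$ if and only if $\omega_\eta(r)=O(r)$.

### Known results

To my knowledge, the best results for (1) in this generality are Theorems 1.1 and 1.2 of Colombo, Crippa and Spinolo [CCS]. For $\eta\in\mathcal W^p$ they state the following.

* **Existence.** There is a local solution. Its lifespan is bounded below in terms of $d,N,L,\eta$ and an upper bound for $\|u_0\|_q$.
* **Conditional uniqueness.** The solution is unique if, in addition, either $u_0\in L^1$ or $R^d\|\eta\|_{L^p(\{|x|>R\})}\to0$ as $R\to\infty$.

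The one-dimensional $BV$ theory is due to Goatin–Rossi [GR] and Coclite–De Nitti–Keimer–Pflug [CDKP]. Chodron de Courcel [Ch] has since treated nonlinear mobilities, with kernels and data in $L^\infty\cap BV$.

Inversi and Stefani [IS] proved well-posedness for finite nonnegative measures and continuous kernels under an Osgood condition in the *uniform* norm. Osgood-type uniqueness for active scalars with structured Biot–Savart laws is studied in [IKKL]. Sharpness of Osgood's condition for *linear* transport is studied in [CK, LLT]. For the aggregation equation, the $L^q$ theory and ill-posedness for power-law kernels are in [BLR, Do].

### New results

**Theorem 1 (unconditional uniqueness and stability).** Let $d\ge1$.

(i) Suppose that $\eta\in L^p$ and
$$
\int_0^1\frac{dr}{\omega_\eta(r)}=\infty. \tag{2}
$$
Then, for every Lipschitz $V$, every $u_0\in L^q$ and every $T>0$, problem (1) has at most one solution on $[0,T]$.

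(ii) For $i=1,2$, let $u_i$ be a solution on $[0,T]$ with data $(V_i,\eta_i,u_{0,i})$. Assume that $V_i$ is $L$-Lipschitz, $\eta_i\in\mathcal W^p$ and $\|u_i(t)\|_q\le M$. Let $X^i_t$ be the flow of $V_i(t,x,\eta_i*u_i)$. Then, for $t\le T$,
$$
\|X^1_t-X^2_t\|_\infty+\|\eta_1*u_1(t)-\eta_2*u_2(t)\|_\infty
\le C\big(\|u_{0,1}-u_{0,2}\|_q+\|\eta_1-\eta_2\|_p+\|V_1-V_2\|_\infty\big),
$$
where $C$ depends only on $d,L,M,T$ and the $\mathcal W^p$ norms of the kernels.

Part (i) removes the extra hypothesis of [CCS]. For $p=1$ and nonintegrable data, that hypothesis excludes even the smooth kernels $(1+|x|^2)^{-\gamma/2}$ with $d<\gamma\le2d$. Part (i) also covers kernels outside $\mathcal W^p$, such as those with $\omega_\eta(r)\approx r\log(1/r)$. Corollary 7 gives a class of such kernels for which solutions also exist.

Condition (2) cannot be replaced by any weaker bound on the modulus.

**Theorem 2 (Osgood's condition is optimal).** Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $\omega(0)=0$ and $\int_0^1dr/\omega(r)<\infty$. For every $d\ge1$ there exist

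* a scalar kernel $\eta\in C_c(\mathbb R^d)$ with $\|\eta(\cdot+h)-\eta\|_p\le\omega(|h|)$ for all $h$ and all $p\in[1,\infty]$,
* a Lipschitz function $V$ and a datum $0\le u_0\in C_c^\infty(\mathbb R^d)$,

such that (1) has a continuum of nonnegative solutions in $C^\infty([0,\infty)\times\mathbb R^d)$. These solutions are bounded, are supported in a fixed compact subset of $\mathbb R^d$, and are pairwise distinct on every interval $[0,T]$.

The third result turns the existence theorem of [CCS] into a characterization, valid for each individual kernel.

**Theorem 3 ($\mathcal W^p$ is necessary).** Let $d\ge2$ and $\eta\in L^p$. The following are equivalent.

(a) $\eta\in\mathcal W^p$.

(b) For every Lipschitz $V$ and every $u_0\in L^q$, problem (1) has a solution on some interval $[0,T]$, and at most one solution on every such interval.

(c) For every Lipschitz $V$ and every $0\le u_0\in L^q$, problem (1) has a nonnegative solution on some interval.

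Suppose in addition that
$$
\liminf_{r\to0}r^{-1/q}\omega_\eta(r)<\infty, \tag{3}
$$
which is automatic for $p=1$. Then these conditions are also equivalent to:

(d) For every Lipschitz $V$ and every $u_0\in L^q$, problem (1) has a solution on some interval.

When (a) fails, the counterexamples to (c) and (d) can be taken with $V$ smooth, bounded and independent of time, and with $u_0\ge0$ smooth and arbitrarily small in $L^q$. All these conclusions also hold if $d=p=1$ and $\eta$ is bounded near the origin.

In particular, for $d\ge2$, **every** kernel in $L^1\setminus BV$ admits a smooth Lipschitz $V$ and a smooth bounded datum for which no bounded distributional solution exists on any time interval.

**Scope.** Theorem 2 provides one kernel for each non-Osgood modulus. It does not assert non-uniqueness for every non-Osgood kernel. Both negative results concern the full class of Lipschitz $V$ considered in [CCS], rather than a prescribed $V$. I do not settle the remaining one-dimensional cases of Theorem 3, or whether (d) implies (a) without (3).

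**Borrowed ideas.** Comparing solutions by their maximal displacement is the $\infty$-Wasserstein viewpoint, used in one dimension in [GR]. The pointwise inequality in Lemma 6 is a single-scale version of Hajłasz's inequality [Ha]. The transfer between frequencies in Section 4 is in the spirit of Pliś's counterexamples to unique continuation [Pl].

## 2. Preliminaries

The function $\omega_\eta$ is continuous, nondecreasing and subadditive, and $\omega_\eta(0)=0$. Every solution has a weakly-$*$ continuous representative $[0,T]\to L^q=(L^p)^*$ (see [CCS, §2]), which we always use.

If $\|u(t)\|_q\le M$, Hölder's inequality gives $|\eta*u|\le M\|\eta\|_p$. The velocity $b=V(t,x,\eta*u)$ is then continuous, grows at most linearly, and satisfies
$$
|b(t,x)-b(t,y)|\le L|x-y|+LM\omega_\eta(|x-y|). \tag{4}
$$
For $\varphi\in C^1_c([0,T]\times\mathbb R^d)$ and $t\le T$,
$$
\int\varphi(t)u(t)-\int\varphi(0)u_0=\int_0^t\!\!\int(\partial_t\varphi+b\cdot\nabla\varphi)\,u. \tag{5}
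$$

**Lemma 4 (compactness).** Let $u_n$ be solutions on $[0,T]$ with data $(V_n,\eta_n,u_{0,n})$ and $\|u_n(t)\|_q\le M$. Suppose that $V_n\to V$ locally uniformly, $\eta_n\to\eta$ in $L^p$, and $u_{0,n}\to u_0$ weakly-$*$. Then there is a solution $u$ with data $(V,\eta,u_0)$ such that, along a subsequence, $u_n(t)\to u(t)$ weakly-$*$ for every $t$, and the velocities converge locally uniformly on $[0,T]\times\mathbb R^d$.

*Proof.* The velocities are locally bounded, uniformly in $n$. By (5), the functions $t\mapsto\int\varphi u_n(t)$ are equi-Lipschitz for each $\varphi\in C_c^\infty$. Arzelà–Ascoli, a diagonal argument and the bound $M$ give a subsequence for which $\int\varphi u_n(t)\to\int\varphi u(t)$, uniformly for $t\le T$ and for $\varphi$ in any compact subset of $L^p$.

The set $\{\eta(x-\cdot):|x|\le R\}$ is compact in $L^p$. Hence $\eta_n*u_n\to\eta*u$ locally uniformly. The velocities therefore converge locally uniformly, and we can pass to the limit in (5). ∎

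We use the following case of a theorem of Ambrosio and Bernard [AB]. *Let $b$ be bounded and continuous, with an Osgood modulus of continuity in $x$, uniformly in $t$. Then every weakly continuous signed-measure solution of $\partial_t\mu+\operatorname{div}(b\mu)=0$ with bounded total mass $|\mu_t|(\mathbb R^d)$ is the push-forward of $\mu_0$ by the flow of $b$.*

**Lemma 5.** Assume (2) and let $u$ be a solution. Then its velocity has a flow of homeomorphisms $X_t$, and $u(t)=(X_t)_\#u_0$ as locally finite measures.

*Proof.* If $\eta\ne0$, subadditivity gives $\omega_\eta(r)\ge r\omega_\eta(1)/2>0$ for $0<r\le1$. Thus in all cases
$$
\int_0^1\frac{dr}{r+\omega_\eta(r)}=\infty. \tag{6}
$$
By (4) and Osgood's theorem, $b$ has a flow of homeomorphisms $X_{t,s}$, from time $s$ to time $t$. Put $X_t=X_{t,0}$.

Fix $t$ and $\varphi\in C_c(\mathbb R^d)$. Choose a ball $B$ containing all the trajectories that meet $\operatorname{supp}\varphi$ at time $t$. Take $\chi,\tilde\chi\in C_c^\infty$ with $\chi=1$ near $\overline B$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$. Let $\tilde X$ be the flow of $\tilde b=\tilde\chi b$. We have
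$$
\partial_t(\chi u)+\operatorname{div}(\tilde b\chi u)=f:=u\,b\cdot\nabla\chi\in L^\infty(0,T;L^1).
$$
Duhamel's formula defines a measure solution of the same problem. Applying [AB] to the difference gives
$$
\chi u(t)=(\tilde X_{t,0})_\#(\chi u_0)+\int_0^t(\tilde X_{t,s})_\#f(s)\,ds.
$$
The function $\varphi\circ\tilde X_{t,s}=\varphi\circ X_{t,s}$ is supported in $\overline B$, where $f=0$ and $\chi=1$. Hence $\int\varphi u(t)=\int(\varphi\circ X_t)u_0$. ∎

When $b$ is Lipschitz in $x$, Liouville's formula also gives
$$
\|(X_t)_\#f\|_q\le\|f\|_q\exp\int_0^t\|\operatorname{div}b(s)\|_\infty\,ds. \tag{7}
$$

## 3. Uniqueness and stability

The following estimate needs no information about the Jacobian of $\Phi$, and no decay.

**Lemma 6.** Let $f,g\in L^q$ and $g=\Phi_\#f$, where $\Phi$ is a homeomorphism of $\mathbb R^d$ with $|\Phi(y)-y|\le\delta$ for all $y$. Then
$$
\|\eta*(f-g)\|_\infty\le2^d\omega_\eta(\delta)\big(\|f\|_q+\|g\|_q\big).
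$$

*Proof.* We may assume $\delta>0$. Fix a finite Borel representative of $\eta$ and set
$$
G(z)=\frac1{|B_\delta|}\int_{B_\delta}|\eta(z+h)-\eta(z)|\,dh.
$$
Minkowski's inequality gives $\|G\|_p\le\omega_\eta(\delta)$.

If $|z-z'|\le\delta$, the ball of radius $\delta/2$ centred at $(z+z')/2$ lies in $B_\delta(z)\cap B_\delta(z')$. Averaging the triangle inequality over this ball yields
$$
|\eta(z)-\eta(z')|\le2^d\big(G(z)+G(z')\big).
$$
Since $\Phi$ is injective, $\Phi_\#|f|=|g|$. Therefore, for every $x$,
$$
|\eta*(f-g)(x)|\le\int|\eta(x-y)-\eta(x-\Phi(y))|\,|f(y)|\,dy
\le2^d\big(G*|f|+G*|g|\big)(x).
$$
Hölder's inequality concludes the proof. ∎

**Proof of Theorem 1.** (i) Let $u_1,u_2$ be solutions with the same datum and $\|u_i(t)\|_q\le M$. Denote their velocities by $b_i$ and their flows by $X^i_t$. Set
$$
\delta(t)=\sup_x|X^1_t(x)-X^2_t(x)|.
$$
This function is lower semicontinuous. It is bounded on $[0,T]$ by Grönwall's lemma, because
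$$
|b_1(t,x)-b_2(t,y)|\le L|x-y|+2LM\|\eta\|_p .
$$
By Lemma 5, we can apply Lemma 6 with $\Phi=X^2_t\circ(X^1_t)^{-1}$. This gives
$$
\|b_1(t)-b_2(t)\|_\infty\le2^{d+1}LM\omega_\eta(\delta(t)).
$$
Together with (4), it follows that
$$
\delta(t)\le C\int_0^t\big[\delta(s)+\omega_\eta(\delta(s))\big]\,ds.
$$
By (6) and Osgood's lemma, $\delta\equiv0$. Hence $u_1=u_2$.

(ii) Let $D$ be the sum of the three differences on the right-hand side, and assume $D<\infty$. As above, $\delta$ is bounded. Both velocities are now Lipschitz in $x$.

Put $\tilde u(t)=(X^2_t)_\#u_{0,1}$. By (7), $\|\tilde u(t)\|_q\le C$ and $\|\tilde u(t)-u_2(t)\|_q\le CD$. Write
$$
\eta_1*u_1-\eta_2*u_2=\eta_1*(u_1-\tilde u)+\eta_1*(\tilde u-u_2)+(\eta_1-\eta_2)*u_2 .
$$
Lemma 6 and Hölder's inequality bound this uniformly by $C(\delta(t)+D)$. Consequently $\delta(t)\le C\int_0^t(\delta(s)+D)\,ds$, and Grönwall's lemma gives the claim. ∎

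**Corollary 7 (well-posedness beyond $\mathcal W^p$ for additive velocities).** Let $N=d$ and $V(t,x,\xi)=V_0(t,x)+\xi$, with $V_0$ Lipschitz. Assume (2), and assume that $\operatorname{div}\eta$ belongs to $L^p$ (is a finite measure if $p=1$), with norm $c$. Let $Y$ solve
$$
Y'=Y\big(\|\operatorname{div}V_0\|_\infty+cY\big),\qquad Y(0)=\|u_0\|_q .
$$
Then (1) has a unique solution on every interval $[0,T]$ on which $Y$ is finite. In particular, the solution is global if $\operatorname{div}\eta=0$.

*Proof.* The mollified kernels $\eta_n$ belong to $\mathcal W^p$ and satisfy $\|\operatorname{div}\eta_n\|_p\le c$. By (7) and ODE comparison, the corresponding solutions from [CCS] obey $\|u_n(t)\|_q\le Y(t)$. They therefore extend to $[0,T]$. Apply Lemma 4 and Theorem 1. ∎

## 4. Proof of Theorem 2

We first construct a one-dimensional kernel $k$ and a nonzero smooth function $U(t,y)$, with $U(0,\cdot)=0$, such that
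$$
|\partial_tU|\le C\,|k*\partial_yU|\qquad\text{everywhere}. \tag{8}
$$

### Step 1: frequencies

Fix $0\le\psi\in C_c^\infty((-\frac1{12},\frac1{12}))$ with $\int\psi=1$. Fix an integer $A\ge16$ such that
$$
\|\psi'\|_1\sum_{m\ge1}(8/A)^m\le\tfrac1{10}.
$$
By concavity, $\Lambda(s)=e^s\omega(e^{-s})$ is nondecreasing. Moreover $\int_0^\infty ds/\Lambda(s)=\int_0^1dr/\omega(r)<\infty$, so $\Lambda(s)\to\infty$. For $j\ge1$ put
$$
\lambda_j=8^j,\qquad s_j=\min\{s\ge0:\Lambda(s)\ge\lambda_j\},\qquad n_j=A^j\lceil e^{s_j}\rceil .
$$
Then
$$
\sum_j\frac{s_j}{\lambda_j}=\int_0^\infty\sum_{j:\,\lambda_j>\Lambda(s)}\frac1{\lambda_j}\,ds\le\frac87\int_0^\infty\frac{ds}{\Lambda(s)}<\infty .
$$
Hence
$$
n_{j+1}\ge An_j,\qquad \lambda_j\le n_j\,\omega(1/n_j),\qquad \sum_j\frac{\log n_{j+2}}{\lambda_j}<\infty. \tag{9}
$$

### Step 2: the kernel

Choose $\zeta\in C_c^\infty(\mathbb R\setminus[-1,1])$ with $\zeta(y)=y$ for $2\le|y|\le4$. Set
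$$
k_j(y)=\frac{\lambda_j}{2\pi n_j}\sin(2\pi n_jy)\,\mathbf 1_{[-1,1]}(y),\qquad k=\zeta+\sum_{j\ge1}k_j .
$$
For $r=|h|>0$ we have $|k_j(y+h)-k_j(y)|\le\lambda_j\min(r,1/n_j)$.

If $n_j\le1/r$, then (9) and concavity give $\lambda_jr\le\omega(r)$. These bounds grow with ratio $8$, so they sum to at most $\frac87\omega(r)$. If $n_j>1/r$, then $\lambda_j/n_j\le\omega(r)$. These bounds decrease with ratio at most $\frac12$, so they sum to at most $2\omega(r)$. Finally, $\zeta$ contributes at most $C\min(r,1)\le C'\omega(r)$. Thus $k\in C_c(\mathbb R)$ has modulus of continuity at most $C\omega$.

### Step 3: profiles

Let $c_j=0$ for even $j$ and $c_j=3$ for odd $j$. Define
$$
\psi_j(y)=\sum_{m=1}^{n_j-1}\psi\big(n_j(y-c_j)-m\big).
$$
This function is supported in $[c_j,c_j+1]$ and satisfies
$$
0\le\psi_j\le\|\psi\|_\infty,\qquad \tfrac34\le\int\psi_j\le1,\qquad \|\psi_j'\|_1\le n_j\|\psi'\|_1 .
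$$
We claim that, on $\operatorname{supp}\psi_j$,
$$
k*\psi_j'\ge\lambda_j/8,\qquad k*\psi_i'\ge3/4\quad\text{if }|i-j|=1. \tag{10}
$$
The second convolution involves only arguments with $2\le|y-z|\le4$, where $k(y-z)=y-z$. It therefore equals $\int\psi_i\ge\frac34$.

The first convolution involves only $y,z\in\operatorname{supp}\psi_j$. For such points $|y-z|\le1$, so $\zeta$ does not contribute. Also, $n_j(y-z)$ is within $\frac16$ of an integer, so
$$
k_j*\psi_j'(y)=\lambda_j\int\cos\big(2\pi n_j(y-z)\big)\psi_j(z)\,dz\ge\tfrac38\lambda_j .
$$
The other frequencies satisfy
$$
\sum_{i<j}|k_i'*\psi_j|\le\sum_{i<j}\lambda_i\le\frac{\lambda_j}7,
\qquad
\sum_{i>j}|k_i*\psi_j'|\le\sum_{i>j}\frac{\lambda_i}{n_i}n_j\|\psi'\|_1\le\frac{\lambda_j}{10}.
$$
Since $\frac38-\frac17-\frac1{10}>\frac18$, this proves (10).

### Step 4: a cascade from infinite frequency

By (9), we can choose a summable sequence $\tau_j\ge2^{-j}$ such that $E_j:=\lambda_j\tau_j$ satisfies
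$$
E_j/\log n_{j+2}\to\infty. \tag{11}
$$
Indeed, the terms of a convergent positive series can be multiplied by suitable factors tending to infinity without losing convergence. Since $E_j\ge4^j$, we have $e^{-E_j}\le\tau_j$. Put
$$
P_1=1,\qquad P_{j+1}=e^{-E_j}P_j,\qquad t_j=3\sum_{i\ge j}\tau_i ,
$$
so that $t_j\downarrow0$.

Let $\sigma$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. For $t\in[t_{j+1},t_j]$ write $s=(t-t_{j+1})/\tau_j\in[0,3]$, and define
$$
U(t,y)=\alpha(t)\psi_j(y)+\beta(t)\psi_{j+1}(y),
$$
$$
\alpha=P_j\,\sigma(s)\,e^{-2E_j(1-\sigma(s-1))},\qquad \beta=P_{j+1}\big(1-\sigma(s-2)\big).
$$
Set $U=P_1\psi_1$ for $t\ge t_1$, and $U(0,\cdot)=0$.

For $t$ near $t_j$ we have $U=P_j\psi_j$, so $U$ is smooth for $t>0$. Note that $1/\tau_j\le E_j/\tau_j=\lambda_j\le n_{j+1}$. Hence, for $j\ge2$, the derivatives of $U$ of order at most $m$ on $[t_{j+1},t_j]\times\mathbb R$ are bounded by
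$$
C_mP_jn_{j+1}^m\le C_me^{-E_{j-1}}n_{j+1}^m .
$$
This tends to zero by (11). Thus $U$ is smooth up to $t=0$, and all its derivatives are bounded.

Each interval $[t_{j+1},t_j]$ has three phases. The constants below do not depend on $j$.

* For $0\le s\le1$, $\beta=P_{j+1}$ and $\alpha=P_{j+1}e^{-E_j}\sigma(s)$. Hence $|\alpha'|\le C\beta$.
* For $1\le s\le2$, $\beta$ is constant and $|\alpha'|\le C\lambda_j\alpha$.
* For $2\le s\le3$, $\alpha=P_j$ and $|\beta'|\le CP_je^{-E_j}/\tau_j\le C\alpha$.

It follows that $|\partial_tU|\le C(\lambda_j\alpha+\beta)$ on $\operatorname{supp}\psi_j$, that $|\partial_tU|\le C\alpha$ on $\operatorname{supp}\psi_{j+1}$, and that $\partial_tU=0$ elsewhere. Since $\alpha,\beta\ge0$, (10) gives
$$
k*\partial_yU\ge\tfrac18\lambda_j\alpha+\tfrac34\beta\ \text{ on }\operatorname{supp}\psi_j,
\qquad
k*\partial_yU\ge\tfrac34\alpha\ \text{ on }\operatorname{supp}\psi_{j+1}.
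$$
This proves (8).

### Step 5: the solutions and the function $V$

Write $x=(y,x')\in\mathbb R\times\mathbb R^{d-1}$. Choose a nonzero $0\le\vartheta\in C_c^\infty(\{|x'|<1\})$, and $\kappa\in C_c^\infty(\mathbb R^{d-1})$ equal to $1$ for $|x'|\le2$. If $d=1$, omit these factors. Set
$$
\eta(x)=c\,k(y)\kappa(x'),\qquad W(t,x)=c\,U(t,y)\vartheta(x').
$$
For small $c>0$ we have $|\partial_1W|\le\frac12$. Since $\eta$ has compact support, Step 2 shows that for small $c$ it also satisfies the required modulus bounds for all $p$ simultaneously.

For $|x'|\le1$ we have $\eta*\partial_1W=c^2(\int\vartheta)\,k*\partial_yU$. Thus (8) gives
$$
|\partial_tW|\le C|\eta*\partial_1W|\qquad\text{everywhere}.
$$
Take $0\le u_0\in C_c^\infty$ equal to $1$ on $[0,4]\times\{|x'|\le1\}$. For $\mu\in[0,1]$ define
$$
u_\mu=u_0+\mu\,\partial_1W,\qquad b_\mu=-\frac{\mu\,\partial_tW}{1+\mu\,\partial_1W},\qquad \xi_\mu=\eta*u_\mu .
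$$
Then $u_\mu\ge0$, $u_\mu(0)=u_0$ and $u_\mu b_\mu=-\mu\,\partial_tW$. Hence
$$
\partial_tu_\mu+\partial_1(u_\mu b_\mu)=0 .
$$
The functions $b_\mu$ and $\xi_\mu$ are Lipschitz in $(t,x)$, uniformly in $\mu$. For some constant $C_0$ they satisfy, pointwise,
$$
|b_\mu-b_\nu|\le4|\mu-\nu|\,|\partial_tW|\le C_0|\xi_\mu-\xi_\nu| .
$$
McShane's extension formula
$$
V(t,x,\xi)=e_1\min_{\nu\in[0,1]}\big\{b_\nu(t,x)+C_0|\xi-\xi_\nu(t,x)|\big\}
$$
therefore defines a Lipschitz function with $V(t,x,\xi_\mu(t,x))=b_\mu(t,x)e_1$ for every $\mu$. So every $u_\mu$ solves (1). They are pairwise distinct on each $[0,T]$, because $\partial_1W(t_j,\cdot)\not\equiv0$ and $t_j\to0$. ∎

## 5. Proof of Theorem 3

If (a) holds, then [CCS] gives existence, Theorem 1 gives uniqueness, and Lemma 5 shows that nonnegativity is preserved. So (a) implies (b), (c) and (d).

For the converse, we use a small motionless density to create a very large compressive velocity gradient. This gradient acts on a second density, placed in a tube so thin that its own contribution to $\eta*u$ is negligible. The argument must apply to arbitrary weak solutions, whose velocities need not have a unique flow.

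### 5.1. A one-dimensional lemma

**Lemma 8.** Let $v:[0,T]\times\mathbb R\to\mathbb R$ be continuous, with $|v(t,y)-v(t,z)|\le m(|y-z|)$. Assume that $m$ is nondecreasing, $m(0+)=0$ and $\liminf_{r\to0}r^{-1/q}m(r)<\infty$. Let $g\in L^q((0,T)\times\mathbb R)$ solve $\partial_tg+\partial_y(vg)=0$ with datum $g_0\in L^q$.

Then, for almost every $t$ and all integral curves $\gamma_1,\gamma_2$ of $v$ on $[0,t]$,
$$
\int_{\gamma_1(t)}^{\gamma_2(t)}g(t,y)\,dy=\int_{\gamma_1(0)}^{\gamma_2(0)}g_0(y)\,dy .
$$
If $g$ is weakly-$*$ continuous, this holds for every $t$.

*Proof.* The analogue of (5) holds for all test functions at each Lebesgue point of $t\mapsto g(t)\in L^1_{\rm loc}$. In the weakly-$*$ continuous case it holds for all $t$.

Let $\rho_r$ be a standard mollifier supported in $(-r,r)$, and let $H_r(y)=\int_{-\infty}^y\rho_r$. Use the test function $H_r(\gamma_2(\tau)-y)-H_r(\gamma_1(\tau)-y)$. As $r\to0$, the left side of (5) tends to the difference of the two integrals in the statement. Since $\|\rho_r\|_p=Cr^{-1/q}$, the right side is at most
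$$
C\,m(r)\,r^{-1/q}\sum_{i=1}^2\int_0^t\|g(\tau)\|_{L^q(\gamma_i(\tau)-r,\ \gamma_i(\tau)+r)}\,d\tau
$$
in absolute value. If $q=\infty$, this tends to zero because $m(0+)=0$. If $q<\infty$, the integrals tend to zero by dominated convergence, and the prefactor is bounded along a sequence $r\to0$. ∎

### 5.2. Norm inflation

Assume from now on that $\eta\in L^p\setminus\mathcal W^p$. We treat four cases together:

* **I.** $d\ge2$, and only nonnegative solutions are called *admissible*.
* **II.** $d\ge2$, and (3) holds.
* **III.** $d\ge2$, and the uniqueness assertion in (b) holds.
* **IV.** $d=p=1$, and $\eta$ is bounded near $0$.

In cases II–IV every solution is admissible.

**Proposition 9.** Let $\varepsilon,M>0$ and $0<T\le1$. There exist

* a radius $R\ge3$,
* a datum $0\le u_*\in C_c^\infty(B_R)$ with $\|u_*\|_q\le2\varepsilon$,
* a smooth $V_*(x,\xi)$, vanishing for $|x|\ge2$, with $|V_*|+|\nabla V_*|\le C(d)$,

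with the following property. If a Lipschitz $V$ and a datum $u_0\in L^q$ agree with $V_*$ and $u_*$ for $x\in B_R$, then (1) has no admissible solution on $[0,T]$ with $\sup_t\|u(t)\|_q\le M$.

*Proof.* **Step 1: a large gradient.** Since $\eta\notin\mathcal W^p$, by duality there are a component $\eta^k$ and a coordinate direction, say $e_1$, such that
$$
J(w)=\partial_1(\eta^k*w)(0)=\int\eta^k(-x)\,\partial_1w(x)\,dx
$$
is unbounded on $\{w\in C_c^\infty:\|w\|_q\le\varepsilon\}$.

If $d\ge2$, we may also require $w$ to vanish near the origin. To see this, write $x=(x_1,x')$ and multiply $w$ by smooth cutoffs depending only on $x'$, which take values in $[0,1]$, vanish near $x'=0$ and tend to $1$ almost everywhere. These cutoffs commute with $\partial_1$, so the values of $J$ converge by dominated convergence.

In any dimension we may further require $w\ge0$. Indeed, $J(w)=J(w_+)-J(w_-)$, and the Lipschitz functions $w_\pm$ can be mollified with arbitrarily small change in $J$.

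Thus, for any $\lambda>0$, there are such a $w$ and a sign $s=\pm1$ for which the smooth function $F=\eta^k*w$ satisfies
$$
s\,\partial_1F(0)>\lambda .
$$
Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. For $0<\ell\le1$ define
$$
V_*(x,\xi)=-\ell\,\chi(x/\ell)\tanh\!\Big(\frac{s(\xi_k-F(0))}{\ell}\Big)e_1. \tag{12}
$$
This function satisfies the stated bounds, whatever the values of $\lambda$ and $\ell$.

Steps 2–4 treat cases I–III. Choose $\lambda$ so large that $\theta=e^{-\lambda T}$ satisfies
$$
M(2\theta)^{1/p}<\varepsilon/2. \tag{13}
$$
Then choose $w$ as above, and choose $\ell$ so that $w=0$ on $B_{3\ell}$.

**Step 2: the only admissible solution for $(V_*,w)$ is $u\equiv w$.** The function $u\equiv w$ is a solution, because $V_*$ vanishes on $\operatorname{supp}w$. This settles case III. Let $u$ be any admissible solution. Its velocity $b=b^1e_1$ vanishes outside $B_{2\ell}$.

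In case I, use in (5) a function $0\le\varphi\in C_c^\infty(B_{3\ell})$ equal to $1$ on $B_{2\ell}$. This gives $\int\varphi u(t)=\int\varphi w=0$. Hence $u=0$ on $B_{2\ell}$, so $bu=0$ and $u\equiv w$.

In case II, the function $g=u-w$ solves $\partial_tg+\partial_1(b^1g)=0$ with zero datum. Test with products $\varphi(t,x_1)\tilde\varphi(x')$, where $\varphi$ ranges over a countable dense family. This shows that for almost every $x'$ the slice $g(\cdot,\cdot,x')\in L^q$ solves the one-dimensional equation with zero datum. By (3) and (4), Lemma 8 applies. By Peano's theorem, an integral curve passes through every point. So, for almost every $t$, the slice has zero integral over every interval. Hence $g=0$.

**Step 3: thin tubes.** The function
$$
v(y)=e_1\cdot V_*\big(ye_1,(\eta*w)(ye_1)\big)
$$
is smooth and compactly supported, with $v(0)=0$ and $v'(0)<-\lambda$. Choose $h>0$ such that $yv(y)\le-\lambda y^2$ for $|y|\le h$. The flow $Y_t$ of $v$ then satisfies $Y_T([-h,h])\subset[-\theta h,\theta h]$.

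Take $\phi_T\in C_c^\infty((-2\theta h,2\theta h))$ with $0\le\phi_T\le1$ and $\phi_T=1$ on $[-\theta h,\theta h]$. Set $\phi(t,y)=\phi_T(Y_{T-t}(y))$. This function is smooth, nonnegative and supported in $[0,T]\times[-H,H]$ for some $H$. It satisfies
$$
\partial_t\phi+v\,\partial_y\phi=0,\qquad \phi(0,\cdot)=1\ \text{ on }[-h,h].
$$
Let $Q_n=(-\frac1n,\frac1n)^{d-1}$ and $S_n=(-h,h)\times Q_n$. Choose $z_n\in C_c^\infty(S_n)$ with
$$
0\le z_n\le\varepsilon|S_n|^{-1/q},\qquad \int z_n\ge\tfrac\varepsilon2|S_n|^{1/p}.
$$
Then $\|z_n\|_q\le\varepsilon$. Also $z_n\to0$ weakly-$*$, since $|\int fz_n|\le\varepsilon\|f\|_{L^p(S_n)}\to0$ for every $f\in L^p$.

**Step 4: the choice $u_*=w+z_n$, $R=n$ works for large $n$.** Suppose not. Then, for infinitely many $n$, there is an admissible solution $u_n$ on $[0,T]$ with $\|u_n(t)\|_q\le M$, whose data $(V_n,u_{0,n})$ agree with $(V_*,w+z_n)$ on $B_n$.

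We have $V_n\to V_*$ locally uniformly. Since $\|u_{0,n}\|_q\le M$, we also have $u_{0,n}\to w$ weakly-$*$. By Lemma 4, a subsequence converges to an admissible solution for $(V_*,w)$, which equals $w$ by Step 2. The velocities $b_n$ converge locally uniformly, so
$$
\delta_n:=\sup_{[0,T]\times[-H,H]\times Q_n}|e_1\cdot b_n(t,x)-v(x_1)|\to0 .
$$
On $B_n$, the field $b_n$ is parallel to $e_1$. For large $n$ we may therefore use the test function $\phi(t,x_1)\mathbf 1_{Q_n}(x')$ in (5): when the indicator is approximated by smooth functions, no derivative in $x'$ appears. We obtain
$$
\int_{\mathbb R\times Q_n}\phi(0)(w+z_n)
=\int_{\mathbb R\times Q_n}\phi_Tu_n(T)-\int_0^T\!\!\int_{\mathbb R\times Q_n}(e_1\cdot b_n-v)\,\partial_y\phi\;u_n .
$$
The left side is at least $\int z_n$. Hölder's inequality gives
$$
\tfrac\varepsilon2(2h|Q_n|)^{1/p}\le M(4\theta h|Q_n|)^{1/p}+\delta_nM|Q_n|^{1/p}\int_0^T\|\partial_y\phi(t)\|_{L^p(\mathbb R)}\,dt .
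$$
Divide by $(2h|Q_n|)^{1/p}$ and let $n\to\infty$. We get $\varepsilon/2\le M(2\theta)^{1/p}$, contradicting (13).

**Step 5: case IV.** Suppose that $|\eta|\le K_0$ on $(-r_0,r_0)$, with $r_0\le1$. Put $K=(M+2\varepsilon)(4K_0+1)$. Choose $\lambda$ so large that $\theta=(K+1)/\lambda$ satisfies $\theta<1$ and $2\theta M<\varepsilon T$.

Add a fixed bump to the functions of Step 1. Since $J$ is unbounded, we obtain $w\in C_c^\infty$ with $0\le w\le2\varepsilon$, with $w\ge\varepsilon$ on $[-1,1]$, and with $sF'(0)>\lambda$ for $F=\eta^k*w$. Choose $\ell<r_0/3$ such that $sF'\ge\lambda$ on $[-\ell,\ell]$. Define $V_*$ by (12) and let $u_*=w$. Take $R\ge3$ such that $\operatorname{supp}w\subset B_R$ and $\int_{|y|>R-1}|\eta|\le\ell$.

Suppose that a solution $u$ as in the statement exists. Its velocity vanishes for $2\ell<|x|<R$, so $u=w$ there. Consequently
$$
|\eta^k*u-F|\le K\ell\qquad\text{on }[0,T]\times[-\ell,\ell].
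$$
For $\theta\ell\le|x|\le\ell$, the velocity therefore points towards the origin, with speed at least $\ell\tanh1\ge\ell/2$. Any integral curves starting at $\pm\ell T/2$ lie in $[-\theta\ell,\theta\ell]$ at time $T$. Lemma 8 gives $\varepsilon\ell T\le2\theta\ell M$, a contradiction. ∎

### 5.3. From norm inflation to non-existence

Fix $\varepsilon>0$. For each $j\ge1$, apply Proposition 9 with $2^{-j}\varepsilon$, $j$ and $1/j$ in place of $\varepsilon$, $M$ and $T$. Call the resulting objects $R_j$, $u_{*j}$ and $V_{*j}$. Choose pairwise disjoint balls $B_{R_j}(x_j)$, and set
$$
V(x,\xi)=\sum_jV_{*j}(x-x_j,\xi),\qquad u_0(x)=\sum_ju_{*j}(x-x_j).
$$
Both sums are locally finite, and their terms have disjoint supports. Thus $V$ is smooth, bounded and Lipschitz, while $u_0$ is smooth and nonnegative with $\|u_0\|_q\le2\varepsilon$.

Suppose that an admissible solution exists on some $[0,T]$, with $\sup_t\|u(t)\|_q=M<\infty$. Take $j\ge\max(M,1/T)$ and translate $x_j$ to the origin. This contradicts Proposition 9. Hence there is no admissible solution on any interval.

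Case I shows that (c) fails. Case II shows that (d) fails under (3). Case III shows that the two assertions in (b) cannot both hold. Case IV shows that (b), (c) and (d) all fail in the stated one-dimensional setting. This proves Theorem 3. ∎
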